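# Charting the Intuitionistic Temporal Logics of Euclidean Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intuitionistic temporal logic has been put forward as a manageable language for topological dynamics, and without 'henceforth' it is decidable over $\mathbb R^n$ for $n\ge2$. We determine what happens on Euclidean spaces when 'henceforth' is present, under both its weak and its strong interpretation. We first prove a dynamic McKinsey–Tarski theorem: the plane is complete for all dynamical systems on locally connected spaces, and one translation of the real line is complete for all such systems with an open map. We then show that none of the Euclidean logics is recursively axiomatizable. The same holds for every class of locally connected systems containing even one homeomorphism of a metric space on which the constant domain axiom fails. Finally, the logic of $\mathbb R^n$ is $\Pi^1_1$-complete for weak henceforth and, when $n\geq 2$, $\Pi^1_2$-complete for strong henceforth.

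## 1 Introduction

The open sets of a topological space serve as truth values for intuitionistic logic, and a continuous map acts on them by taking preimages. The language of linear temporal logic can therefore be read intuitionistically on any dynamical system. Most systems of interest live on Euclidean spaces, and three lines of work lead to the question of what their logic is.

*Logics of space.* Intuitionistic logic and $\sf S4$ are complete for every $\mathbb R^n$ (Tarski 1938; McKinsey and Tarski 1944). In the absence of time, Euclidean spaces validate nothing beyond the general laws of topology.

*Dynamic topological logic.* Artemov et al. (1997) and Kremer and Mints (2005) added tenses to $\sf S4$. The resulting logic, $\sf DTL$, is computably enumerable (c.e.) over the class of all systems (Fernández-Duque 2009). However, it is undecidable, and for homeomorphisms it is not c.e. (Konev et al. 2006a; 2006b).

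*Intuitionistic fragments.* Restricting attention to open sets gives better results. The intuitionistic logic of 'next' and 'eventually' is decidable (Fernández-Duque 2018), and it has a finite axiomatization which is complete for $\mathbb R^n$ when $n\ge2$ (Boudou et al. 2022). Over posets, decidability survives the addition of 'henceforth' (Balbiani et al. 2020).

It is 'henceforth' that lets us speak about stability and invariant regions. Boudou, Diéguez, Fernández-Duque and Kremer (2021), cited below as BDFK, study two topological readings of it, a weak one and a strong one. They observe that the constant domain axiom
$$\mathrm{CD}:=\Box(p\vee q)\to\Box p\vee\Diamond q$$
is valid on posets and fails on $\mathbb R$, although a special case of it holds on all locally connected spaces. They also show that countermodels on posets transfer to the plane, and to the line when the map is open, building on Fernández-Duque (2007) and Kremer (2013). They ask whether their calculi for Euclidean spaces are complete (Questions 1(e) and 1(f)), and whether the logic of homeomorphisms depends on the dimension (Question 3).

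In this paper we identify the Euclidean logics and measure their complexity. There are three main results.

1. **Completeness.** For $n\ge2$, a formula is valid on $\mathbb R^n$ if and only if it is valid on every locally connected space. A formula is valid on all locally connected systems with an open map if and only if it is valid on the translation $x\mapsto x+1$ of $\mathbb R$ (Theorems 4.4 and 4.5). Since posets are locally connected, this contains both transfer theorems of BDFK. It also answers their Question 3 affirmatively.

2. **Non-axiomatizability.** Suppose that a class of locally connected systems contains a metrizable system on which CD fails, and whose map is injective or has only countably many periodic points. Then its logic is not c.e., for either henceforth, even without 'eventually' (Theorem 5.7). So no recursive calculus answers Question 1(e) or 1(f), and passing to linear, smooth or measure-preserving maps does not help.

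3. **Complexity.** With 'eventually' in the language, the complexities are those of Table 1 (Theorems 6.5 and 6.6). The two readings of 'henceforth' agree on posets, but on the plane they are a full level of the analytical hierarchy apart.

| Systems | Weak henceforth | Strong henceforth |
|---|---|---|
| continuous maps of $\mathbb R^n$, $n\ge2$ | $\Pi^1_1$-complete | $\Pi^1_2$-complete |
| continuous maps of $\mathbb R$ | $\Pi^1_1$-complete | $\Pi^1_1$-hard, in $\Pi^1_2$ |
| homeomorphisms of $\mathbb R^n$, $n\ge1$ | $\Pi^1_1$-complete | $\Pi^1_1$-complete |

*Table 1. The three Euclidean logics.*

The completeness proof develops the 'pinching' of discs onto trees used by Fernández-Duque (2007) for Kripke frames. The main change is that our maps need not be open: they only have to respect countably many ordinal-valued functions.

The lower bounds come from connectedness. As a point moves through a connected set, the word describing its orbit changes one letter at a time, and such changes can carry out a homotopy. That one-letter changes can encode rewriting and preserve homotopy classes is known from combinatorial reconfiguration (Wrochna 2018; 2020).

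**Layout.** Section 2 recalls the syntax and semantics. Section 3 replaces locally connected spaces by completely metrizable ones, and Section 4 proves the completeness theorems. Section 5 establishes non-axiomatizability, and Section 6 gives the complexity bounds. Section 7 lists some open questions.

## 2 Syntax and semantics

In this section we present the semantics of BDFK in a form suited to our proofs.

Formulas are built from propositional variables and $\bot$ using $\wedge,\vee,\to$ and the tenses $\bigcirc$ ('next'), $\Diamond$ ('eventually'), $\Box$ ('strong henceforth') and $\boxtimes$ ('weak henceforth'). We define $\neg$, $\top$ and $\leftrightarrow$ as usual. The *weak version* of a formula is obtained by replacing every $\Box$ by $\boxtimes$.

A *dynamical system* is a pair $(X,S)$, where $X$ is a topological space and $S\colon X\to X$ is continuous. It is *open* if $S$ is an open map. A set $A\subseteq X$ is *invariant* if $S[A]\subseteq A$. Neighbourhoods are always open.

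**Definition 2.1.** Let $⟦\cdot⟧$ assign an open subset of $X$ to each formula. Formulas of the forms $\varphi\to\psi$, $\boxtimes\varphi$ and $\Box\varphi$ are *interior formulas*. A set $A\subseteq X$ is *admissible*

- for $\varphi\to\psi$ if $A\cap⟦\varphi⟧\subseteq⟦\psi⟧$;
- for $\boxtimes\varphi$ if $S^n[A]\subseteq⟦\varphi⟧$ for all $n\ge0$;
- for $\Box\varphi$ if $S[A]\subseteq A\subseteq⟦\varphi⟧$.

We call $⟦\cdot⟧$ a *prevaluation* if it interprets $\bot,\wedge,\vee$ by $\varnothing,\cap,\cup$, satisfies
$$⟦\bigcirc\varphi⟧=S^{-1}⟦\varphi⟧,\qquad ⟦\Diamond\varphi⟧=\bigcup_{n\ge0}S^{-n}⟦\varphi⟧,$$
and makes $⟦\theta⟧$ admissible for $\theta$ whenever $\theta$ is an interior formula. It is a *valuation* if, in addition, $⟦\theta⟧$ contains every open set admissible for $\theta$.

A system with a valuation is a *model*, and $\varphi$ is *valid* on it if $⟦\varphi⟧=X$. In particular, $\varphi\to\psi$ is valid exactly when $⟦\varphi⟧\subseteq⟦\psi⟧$.

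For a class $\Omega$ of systems and $\Theta\subseteq\{\Diamond,\Box,\boxtimes\}$, we write $\mathsf{ITL}^\Omega_\Theta$ for the set of formulas with tenses in $\Theta\cup\{\bigcirc\}$ that are valid on all models based on members of $\Omega$. We omit $\Theta$ for the full language. A space stands for the class of all systems on it, and $\sf o$ is the class of open systems.

A space is *locally connected* if its connected open sets form a base. In that case the components of every open set are open. We write $\sf lc$ for the class of systems on such spaces. It includes all systems on manifolds, and all systems on posets with the up-set topology.

The following facts are from BDFK (Sections 4 and 6).

**Lemma 2.2.** *In every model $⟦\Box\varphi⟧\subseteq⟦\boxtimes\varphi⟧$, with equality if the system is open. If $U$ is open and invariant in $(X,S)$, then every formula falsifiable on $(U,S{\restriction}U)$ is falsifiable on $(X,S)$.*

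## 3 Locally connected spaces

A locally connected space need not contain any non-constant path, and our constructions will require many paths. In this section we show that we may restrict attention to completely metrizable spaces, where paths are plentiful. As in Kowalsky's embedding theorem (see Engelking 1989), we work in a product of hedgehogs.

Fix a locally connected model $(X,S,⟦\cdot⟧)$. For each formula $\psi$, let $J_\psi$ be the *hedgehog* consisting of a centre $0$ and one spine $(0,1]$ for each component of $⟦\psi⟧$, with the path metric. The countable product $J=\prod_\psi J_\psi$ is completely metrizable.

The map $S$ sends each component of $⟦\bigcirc\psi⟧$ into a component of $⟦\psi⟧$. It thus induces a continuous map $J_{\bigcirc\psi}\to J_\psi$ which preserves the centre and is isometric on each spine. Together, these maps define a continuous $T\colon J\to J$.

Put $O_\psi=\{t\in J:t_\psi\ne0\}$. For $x\in X$, let $\Phi_x$ be the set of $t\in J$ such that, for every $\psi$, the coordinate $t_\psi$ lies on the spine of the component of $x$ if $x\in⟦\psi⟧$, and $t_\psi=0$ otherwise. Then $\Phi_x\neq\varnothing$ and $T[\Phi_x]\subseteq\Phi_{S(x)}$. Moreover,
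$$t\in O_\psi\iff x\in⟦\psi⟧\qquad\text{for all }t\in\Phi_x.\tag{1}$$
Let $Y_0=\bigcup_{x\in X}\Phi_x$.

**Lemma 3.1.** *The space $Y_0$ is locally connected, and $\psi\mapsto O_\psi\cap Y_0$ is a valuation on $(Y_0,T)$.*

*Proof.* For $N\subseteq J$, write $N^\flat=\{x:\Phi_x\cap N\ne\varnothing\}$. Consider a basic open box $N=\prod_\psi N_\psi$. A coordinate with $0\in N_\psi$ places no restriction on $x\in N^\flat$, since $N_\psi$ then meets every spine. Each of the finitely many other coordinates restricts $x$ to a union of components of $⟦\psi⟧$. Hence $N^\flat$ is open, and the same follows for every open subset of $Y_0$.

By (1), the sets $O_\psi\cap Y_0$ form a prevaluation. If $N$ is open in $Y_0$ and admissible for $\theta$, then (1) and the inclusions $T[\Phi_x]\subseteq\Phi_{S(x)}$ show that $N^\flat$ is admissible for $\theta$. Thus $N^\flat\subseteq⟦\theta⟧$, and so $N\subseteq O_\theta$. This proves the second claim.

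For the first, let $t\in\Phi_x$. It has arbitrarily small neighbourhoods $N=\prod_\psi N_\psi$ of the following kind. Outside a finite set $\Sigma$ we have $N_\psi=J_\psi$. For $\psi\in\Sigma$, the set $N_\psi$ is a ball around the centre if $t_\psi=0$, and an interval in a spine otherwise.

Choose $\chi\notin\Sigma$ equivalent to the conjunction of those $\psi\in\Sigma$ that hold at $x$. Let $C$ be the component of $x$ in $⟦\chi⟧$, and shrink $N_\chi$ to the spine of $C$. Then $N$ is still a neighbourhood of $t$, and now $N^\flat=C$.

For $y\in C$, the set $N\cap\Phi_y$ is a product of intervals and points, hence connected. If $N\cap Y_0$ is split into disjoint open sets $A$ and $B$, it follows that $A^\flat$ and $B^\flat$ are disjoint open sets with union $C$. One of them is empty, so $N\cap Y_0$ is connected. ∎

**Theorem 3.2.** *Every locally connected model has the same valid formulas as some model on a locally connected, completely metrizable space.*

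*Proof.* Fix a metric on $J$. Let $Y_1$ be the set of $t\in J$ satisfying the following conditions.

1. The point $t$ has neighbourhoods $N$ of arbitrarily small diameter such that $N\cap Y_0$ is non-empty and connected.
2. Each inclusion required for $\psi\mapsto O_\psi$ to be a prevaluation holds at $t$.
3. For every $\theta$, either $t\in O_\theta$ or $t\in\overline{Y_0\setminus O_\theta}$.

Condition 2 is a countable list of requirements of the form '$t\in U$ implies $t\in U'$', with $U$ and $U'$ open. For example, $t\in O_{\Box\varphi}$ must imply $t\in O_\varphi\cap T^{-1}[O_{\Box\varphi}]$. So all three conditions define $G_\delta$ sets, and by Lemma 3.1 they hold on $Y_0$.

The set $Y=\bigcap_{n\geq 0}T^{-n}[Y_1]$ is therefore an invariant $G_\delta$ set containing $Y_0$. By Alexandrov's theorem it is completely metrizable. By condition 1, $Y_0$ is dense in $Y$. Hence $N\cap Y$ is connected whenever $N$ is open and $N\cap Y_0$ is connected, and so $Y$ is locally connected.

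By condition 2, the sets $O_\psi\cap Y$ form a prevaluation. If $N$ is open in $Y$ and admissible for $\theta$, then $N\cap Y_0\subseteq O_\theta$ by Lemma 3.1, and thus $N\subseteq O_\theta$ by condition 3. So we have a valuation. Finally, $⟦\theta⟧=X$ if and only if $Y_0\subseteq O_\theta$, which by condition 3 is equivalent to $Y\subseteq O_\theta$. ∎

## 4 The plane and the real line

In this section we pull countermodels back to Euclidean space. This is usually done along open maps, but a weaker property is enough.

**Definition 4.1.** A *rank* on a space $Y$ is a function $\rho$ assigning to each point an ordinal or $\infty$. A continuous map $f\colon D\to Y$ is *$\rho$-open* if, for every non-empty open $V\subseteq D$, there is an open $W\supseteq f[V]$ such that $\rho$ has the same minimum on $W$ as on $f[V]$.

By taking unions, it suffices to check this for $V$ in a base.

Given a model $(Y,S,⟦\cdot⟧)$, we attach a rank $\rho_\theta$ to each interior formula. For $\theta=\varphi\to\psi$, it is $0$ on $⟦\varphi⟧\setminus⟦\psi⟧$ and $\infty$ elsewhere. For $\theta=\boxtimes\varphi$, it is $0$ at the points whose orbit is not contained in $⟦\varphi⟧$, and $\infty$ elsewhere. For $\theta=\Box\varphi$, put
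$$A_\xi=(Y\setminus⟦\varphi⟧)\cup\bigcup_{\eta<\xi}S^{-1}\big[\overline{A_\eta}\big],$$
and let $\rho_\theta(y)$ be the least $\xi$ with $y\in A_\xi$, or $\infty$ if there is none. This iteration is akin to the higher prolongations of Auslander and Seibert (1964).

**Lemma 4.2.** *Let $f\colon D\to Y$ be $\rho_\theta$-open for every interior formula $\theta$.*

1. *If $V\subseteq D$ is open and $\rho_\theta=\infty$ on $f[V]$, then $f[V]\subseteq⟦\theta⟧$.*
2. *If $T\colon D\to D$ is continuous and $fT=Sf$, then $f^{-1}⟦\cdot⟧$ is a valuation on $(D,T)$.*

*Proof.* Let $A=\{y:\rho_\theta(y)<\infty\}$. We claim that the open set $Y\setminus\overline A$ is admissible for $\theta$. This is clear for $\to$ and $\boxtimes$. For $\Box$, the increasing sequence $A_\xi$ stabilizes at $A$, so $S^{-1}[\overline A]\subseteq A$ and $Y\setminus⟦\varphi⟧\subseteq A$, which gives the claim. Under the hypothesis of the first item, $\rho_\theta$-openness yields $f[V]\subseteq Y\setminus\overline A\subseteq⟦\theta⟧$.

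For the second item, $f^{-1}⟦\cdot⟧$ is clearly a prevaluation. Let $V$ be open and admissible for $\theta$. By the first item, it suffices to show that $\rho_\theta=\infty$ on $f[V]$. For $\to$ and $\boxtimes$, this is just admissibility.

For $\theta=\Box\varphi$, suppose that the minimum of $\rho_\theta$ on $f[V]$ is an ordinal $\xi$, attained at $f(v)$ with $v\in V$. Since $f(v)\in⟦\varphi⟧$, we have $fT(v)=Sf(v)\in\overline{A_\eta}$ for some $\eta<\xi$. But $T(v)\in V$, so every open set containing $f[V]$ meets $A_\eta$. This contradicts $\rho_\theta$-openness. ∎

A *dendrite* is a non-empty compact, connected, locally connected metric space containing no simple closed curve. We use the following classical facts (Kuratowski 1968; Nadler 1992, Chapter X).

- Every dendrite is an absolute retract and embeds in the plane.
- An inverse limit of a sequence of dendrites, along surjections with connected fibres, is a dendrite.
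- In a locally connected, completely metrizable space, connected open sets are path-connected (the Mazurkiewicz–Moore–Menger theorem).

**Lemma 4.3.** *Let $Y$ be locally connected and completely metrizable, and let countably many ranks on $Y$ be given. Let $D=[0,1]^d$, let $K\subseteq D$ be a nowhere dense dendrite, and let $g\colon K\to Y$ be continuous. Then there are a dendrite $K'$ and continuous maps $r\colon D\to K'$ and $g'\colon K'\to Y$ such that $g'r$ extends $g$ and is $\rho$-open for each of the given ranks.*

*Proof.* Fix a complete metric on $Y$. List as $(V_i,\rho_i)_{i\ge0}$ all pairs consisting of a non-empty member of a countable base of $D$ and one of the ranks. We work in $\mathbb R^d\times\ell^1$, and write $e_0,e_1,\dots$ for the unit vectors of $\ell^1$.

We construct dendrites $K_i\subseteq\mathbb R^d\times\operatorname{span}(e_0,\dots,e_{i-1})$, maps $r_i\colon D\to K_i$ and $g_i\colon K_i\to Y$, numbers $\varepsilon_i>0$, and points $v_i\in D$. Write $f_i=g_ir_i$. To begin, let $K_0=K$, $g_0=g$ and $\varepsilon_0=1$, and let $r_0$ be a retraction.

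*The inductive step.* Let $W_i$ be the union of all connected open subsets of $Y$ of diameter less than $\varepsilon_i$ that meet $f_i[V_i]$. Note that $f_i[\overline{V_i}]\subseteq W_i$. Choose $a_i\in W_i$ minimizing $\rho_i$, and let $N$ be one of these connected sets containing $a_i$.

Choose a closed Euclidean ball $B\subseteq V_i\cap f_i^{-1}[N]$ which avoids $K\cup\{v_0,\dots,v_{i-1}\}$ and is so small that $r_i[B]$ has diameter less than $\varepsilon_i$. Let $v_i$ be its centre and $\delta>0$ its radius.

Obtain $K_{i+1}$ by attaching to $K_i$ the segment from $r_i(v_i)$ to $r_i(v_i)+\varepsilon_ie_i$. Extend $g_i$ to $g_{i+1}$ by sending this segment along a path in $N$ from $f_i(v_i)$ to $a_i$. Let $r_{i+1}=r_i$ outside $B$. For a unit vector $u$, put
$$r_{i+1}(v_i+s\delta u)=\begin{cases}r_i\big(v_i+(2s-1)\delta u\big)&\text{if }\tfrac12\le s\le1,\\ r_i(v_i)+(1-2s)\varepsilon_ie_i&\text{if }0\le s\le\tfrac12.\end{cases}$$
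Then $r_{i+1}$ is continuous and within $2\varepsilon_i$ of $r_i$. Also $f_{i+1}(v_i)=a_i$ and $f_{i+1}[B]\subseteq N$, so $f_{i+1}$ is within $\varepsilon_i$ of $f_i$.

The compact set $f_{i+1}[\overline{V_i}]$ lies in $W_i$. Choose $\varepsilon_{i+1}\le\varepsilon_i/2$ so that all points at distance at most $2\varepsilon_{i+1}$ from it also lie in $W_i$.

*The limit.* Let $\pi_i$ be the projection that deletes the coordinates $e_i,e_{i+1},\dots$, and put
$$K'=\{z:\pi_i(z)\in K_i\text{ for all }i\}.$$
Since $\sum_i\varepsilon_i<\infty$, this set is compact, and it is homeomorphic to the inverse limit of the maps $\pi_i\colon K_{i+1}\to K_i$. Each of these collapses one segment, so $K'$ is a dendrite. It contains every $K_i$.

The maps $r_i$ converge uniformly to some $r\colon D\to K'$. On $K'$, the map $g_{i+1}\pi_{i+1}$ is within $\varepsilon_i$ of $g_i\pi_i$. So these maps converge uniformly to some $g'\colon K'\to Y$, which extends every $g_i$. Hence $f=g'r$ is the limit of the $f_i$.

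No step changes values on $K$, so $f$ extends $g$. No step after the $i$-th changes the value at $v_i$, so $f(v_i)=a_i$. Finally, $f$ is within $2\varepsilon_{i+1}$ of $f_{i+1}$, so $f[V_i]\subseteq W_i$. Thus $\rho_i$ has the same minimum on $f[V_i]$ as on $W_i$. ∎

We can now prove the two completeness theorems.

**Theorem 4.4.** *Let $M$ be a non-empty metrizable manifold of dimension $n\ge2$, such as $\mathbb R^n$. Then $\mathsf{ITL}^M=\mathsf{ITL}^{\sf lc}$.*

*Proof.* One inclusion holds because $M$ is locally connected. For the other, let $\varphi\notin\mathsf{ITL}^{\sf lc}$. By Theorem 3.2, $\varphi$ fails at a point $y_0$ of a locally connected, completely metrizable model $(Y,S,⟦\cdot⟧)$.

Let $D=[0,1]^2$. We define dendrites $L_k$ in the interior of $D$ and maps $h_k\colon L_k\to Y$. Let $L_0$ be a single point, sent by $h_0$ to $y_0$.

Given $L_k$ and $h_k$, note that $L_k$ is nowhere dense, since it contains no circle. Apply Lemma 4.3 with the ranks $\rho_\theta$, and embed the resulting dendrite in the interior of $D$ as $L_{k+1}$. We obtain $r_k\colon D\to L_{k+1}$ and $g'\colon L_{k+1}\to Y$ such that $f_k=g'r_k$ extends $h_k$. Put $h_{k+1}=Sg'$. Then
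$$f_{k+1}r_k=h_{k+1}r_k=Sf_k.$$

In a chart $\mathbb R^n\subseteq M$, choose disjoint closed cubes $B_k$ converging to a point outside all of them. Identify each cube with $D\times[0,1]^{n-2}$. Let $T$ fix the limit point and send $(z,u)\in B_k$ to $(r_k(z),\frac12,\dots,\frac12)\in B_{k+1}$. This is a continuous map on a compact set, so by Tietze's theorem it extends to $T\colon M\to\mathbb R^n\subseteq M$.

The union $U$ of the interiors of the cubes is open and invariant. Define $f\colon U\to Y$ by $f(z,u)=f_k(z)$ on $B_k$. Then $fT=Sf$, the map $f$ is $\rho_\theta$-open for every $\theta$, and $y_0$ is in its range. By Lemmas 4.2 and 2.2, $\varphi$ is falsifiable on $(M,T)$. ∎

**Theorem 4.5.** *Let $n\ge1$. A formula belongs to $\mathsf{ITL}^{\sf o\cap lc}$ if and only if it is valid on the translation $x\mapsto x+(1,0,\dots,0)$ of $\mathbb R^n$.*

*Proof.* The translation is an open, locally connected system, which gives one direction. For the other, take an open, locally connected model falsifying the given formula. Preimages under an open continuous map commute with interiors. Together with Lemma 2.2, this shows that the model validates all formulas of the forms
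$$\bigcirc(\varphi\to\psi)\leftrightarrow(\bigcirc\varphi\to\bigcirc\psi),\qquad \bigcirc{\boxtimes}\varphi\leftrightarrow{\boxtimes}{\bigcirc}\varphi,\qquad \Box\varphi\leftrightarrow\boxtimes\varphi.\tag{2}$$
The model $(Y,S,⟦\cdot⟧)$ provided by Theorem 3.2 also validates them, and it falsifies our formula at some point $y_0$. By Lemma 4.3 with $K=\{\frac12\}$, there is $f\colon[0,1]\to Y$ with $f(\frac12)=y_0$ which is $\rho_\theta$-open for every $\theta$.

The set $U=\bigcup_{k\ge0}(k,k+1)\times\mathbb R^{n-1}$ is open and invariant under the translation. Define $\hat f\colon U\to Y$ by $\hat f(k+z,u)=S^kf(z)$. This map is continuous and commutes with the dynamics, so $\hat f^{-1}⟦\cdot⟧$ is a prevaluation.

Let $V\subseteq U$ be open and admissible for $\theta$. Let $V_k$ be the open set of $z\in(0,1)$ such that $(k+z,u)\in V$ for some $u$. If $\theta=\varphi\to\psi$, put $\theta_k=\bigcirc^k\varphi\to\bigcirc^k\psi$. If $\theta$ is $\boxtimes\varphi$ or $\Box\varphi$, put $\theta_k={\boxtimes}{\bigcirc^k}\varphi$.

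Admissibility implies that $\rho_{\theta_k}=\infty$ on $f[V_k]$. By Lemma 4.2 and (2),
$$f[V_k]\subseteq⟦\theta_k⟧=S^{-k}⟦\theta⟧.$$
Thus $V\subseteq\hat f^{-1}⟦\theta⟧$, and $\hat f^{-1}⟦\cdot⟧$ is a valuation. It falsifies our formula, and Lemma 2.2 completes the proof. ∎

**Corollary 4.6.** *As $n$ ranges over the positive integers, the classes of continuous maps, open continuous maps and homeomorphisms of $\mathbb R^n$ determine exactly three logics:*
$$\mathsf{ITL}^{\sf lc}\subsetneq\mathsf{ITL}^{\mathbb R}\subsetneq\mathsf{ITL}^{\sf o\cap lc}.$$

*Proof.* The identifications follow from Theorems 4.4 and 4.5. BDFK (Section 8) show that the inclusions $\mathsf{ITL}^{\mathbb R^2}\subseteq\mathsf{ITL}^{\mathbb R}\subseteq\mathsf{ITL}^{{\sf o}\cap\mathbb R}$ are strict. ∎

**Remark 4.7.** The proof of Theorem 4.4 also shows that the full classical logic $\sf DTL$ of $\mathbb R^n$ is the same for all $n\ge2$. Start with a classical model on $Y=\mathbb R^m$. For each formula, use the rank that is $\infty$ on its truth set and $0$ elsewhere. Then $f^{-1}$ commutes with taking the interior of any truth set, as well as with the Boolean and temporal operations.

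## 5 Non-axiomatizability

In this section we reduce the word problem for groups to validity on locally connected systems.

### 5.1 Loops and words

By a *graph* we mean a finite set with a reflexive, symmetric relation $\sim$ and a base vertex $*$. A *loop* is a word $v_0\dots v_k$ with $v_0=v_k=*$ and $v_i\sim v_{i+1}$.

Two loops are *homotopic* if they are joined by a sequence of loops in which each step changes one letter, doubles a letter, or undoes a doubling. This is the discrete homotopy of Barcelo et al. (2001). A loop is *null* if it is homotopic to the one-letter loop.

**Lemma 5.1.** *There is a graph whose set of non-null loops is not c.e.*

*Proof.* By the Novikov–Boone theorem, some finitely presented group has unsolvable word problem. This group is the fundamental group of a finite simplicial complex (see Rotman 1995 for both facts). Take as vertices the non-empty faces of the complex, with $u\sim v$ if one contains the other.

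Our loops are then the edge loops of the barycentric subdivision. Their usual equivalence is generated by doubling, and by replacing $uvw$ with $uw$ when $u,v,w$ are pairwise adjacent. The latter move is a homotopy, through $uuw$.

Conversely, we check that a change from $uvw$ to $uv'w$ preserves the usual equivalence class. If $u\sim w$, both words reduce to $uw$. If $v\sim v'$, both are equivalent to $uvv'w$. Otherwise, $v$ and $v'$ are both contained in $u\cap w$, or both contain $u\cup w$. Then $u\cap w$, respectively $v\cap v'$, is adjacent to all four vertices, and the previous case applies twice.

So the set of null loops is undecidable. Since it is c.e., its complement is not. ∎

Fix a graph. Let $\Gamma$ consist of its vertices, a *blank* $\sqcup$ and a *wall* $\sharp$. A finite or infinite word over $\Gamma$ is *legal* if each of its two-letter factors is one of
$${\sqcup}{\sqcup},\qquad {\sqcup}\sharp,\qquad \sharp{\sqcup},\qquad {\sqcup}{*},\qquad {*}\sharp,\qquad uv\ \text{ with }u\sim v.$$
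Positions are numbered from $0$. A position is *faulty* if a factor ${\sqcup}u\sharp$ ends there, where $u$ is a non-null loop. A word without faulty positions is *faultless*.

**Lemma 5.2.** *Let $s,s'$ be legal words of length $n+2$ that differ only at a position $j\ge1$. If $n$ is faulty in $s$, then it is faulty in $s'$.*

*Proof.* Let ${\sqcup}u\sharp$ occupy positions $m,\dots,n$ of $s$, with $u$ non-null. In particular, $u$ has at least two letters. We may assume that $m\le j\le n$.

The case $j=n$ is impossible, since only $\sharp$ can stand between $*$ and $\sqcup$.

Suppose that $j=m$. The new letter precedes $*$, so it is a vertex. The letter before it precedes a blank in $s$ and a vertex in $s'$, so it is a blank. Hence the new letter is $*$, and $u$ has been replaced by the homotopic loop ${*}u$.

Suppose that $m<j<n$. The new letter is not $\sharp$, since it is not followed by a blank. If it is a vertex, then $u$ has been replaced by a loop differing in one letter. If it is a blank, then $j=m+1$ and the next letter is $*$, so a doubling has been undone. ∎

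Take a variable $p_a$ for each $a\in\Gamma$, and define
$$\tau:=\bigvee_{a\in\Gamma}p_a\ \wedge\bigwedge_{ab\text{ not legal}}\neg(p_a\wedge\bigcirc p_b).$$
Suppose that the orbit of $y$ lies in $⟦\tau⟧$. A *reading* of $y$ is an infinite word $w$ such that $S^n(y)\in⟦p_{w_n}⟧$ for all $n$. There is at least one reading, and all readings are legal.

We call $y$ *correct* if its orbit lies in $⟦\tau⟧$ and it has a faultless reading. The correct points form an invariant set. The next lemma is the basis of all our lower bounds.

**Lemma 5.3.** *In a locally connected model, the correct points of $⟦\boxtimes\tau⟧$ form an open set.*

*Proof.* Let $y\in⟦\boxtimes\tau⟧$ have a faultless reading $w$, and let $C\subseteq⟦\boxtimes\tau⟧\cap⟦p_{w_0}⟧$ be a connected neighbourhood of $y$.

Fix $n$. For a word $s$ of length $n+2$ with $s_0=w_0$, let $C_s$ be the set of points of $C$ with a reading that begins with $s$. These sets are open and cover $C$.

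If a point lies in $C_s\cap C_{s'}$, we can turn $s$ into $s'$ one letter at a time, through initial segments of readings of that point. By Lemma 5.2, $n$ is faulty in both words or in neither. Since $C$ is connected and $w$ is faultless, $n$ is not faulty in any $s$ with $C_s\ne\varnothing$.

As $n$ was arbitrary, every reading of a point of $C$ that begins with $w_0$ is faultless. Each point of $C$ has such a reading. ∎

For a loop $u$, write ${\sqcup}u\sharp=a_0\dots a_m$. With a new variable $r$, define
$$\gamma:=\tau\wedge(\bigcirc r\to r)\wedge\bigwedge_{a\ne\sqcup}(p_a\to r),\qquad \beta_u:=\bigvee_{i\le m}\ \bigvee_{a\ne a_i}\bigcirc^ip_a,$$
$$\varphi_u:=\Box\gamma\to\Box\beta_u\vee r.$$
Thus $\beta_u$ says that some reading does not begin with ${\sqcup}u\sharp$.

**Proposition 5.4.** *If $u$ is not null, then $\varphi_u$ and its weak version are valid on $\sf lc$.*

*Proof.* Let $x\in⟦\boxtimes\gamma⟧\setminus⟦r⟧$. By induction, the orbit of $x$ avoids $⟦r⟧$. So its only reading is entirely blank, and $x$ is correct.

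By Lemma 5.3, the set $G$ of correct points of $⟦\boxtimes\gamma⟧$ is a neighbourhood of $x$. Correct points satisfy $\beta_u$ and form an invariant set, so $G$ is admissible for $\boxtimes\beta_u$. If moreover $x\in⟦\Box\gamma⟧$, then $G\cap⟦\Box\gamma⟧$ is a neighbourhood of $x$ admissible for $\Box\beta_u$. ∎

### 5.2 Countermodels

A *deformation* is a sequence $s^0,\dots,s^k$, with $k\ge1$, of legal words of the same length which begin and end with a blank, and in which consecutive words differ in one letter.

For $t\in[0,1]$, a letter is *present* at position $n$ for the parameter $t$ if it equals $s^i_n$ for some $i$ with $|kt-i|<1$. This is an open condition on $t$. For fixed $t$, any choice of present letters spells one of the $s^i$. For $t=0$ it spells $s^0$, and for $t=1$ it spells $s^k$.

**Lemma 5.5.** *If $u$ is null, there is a deformation from an entirely blank word to a word ending in ${\sqcup}u\sharp{\sqcup}$.*

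*Proof.* Represent a loop $v$ by ${\sqcup}\cdots{\sqcup}v\sharp{\sqcup}$, using a length that accommodates all loops in a homotopy from $*$ to $u$. Starting from the blank word, write $\sharp$ and then $*$, and follow the homotopy.

A change of one letter can be made directly. To double a letter, turn the blank before the loop into $*$, and move the repetition to the right by changes of the form $aab\mapsto abb$. To undo a doubling, reverse these steps. ∎

To place a deformation along the orbits of a given system, we need a parameter that is rarely positive. A failure of CD supplies one.

**Lemma 5.6.** *Let $X$ be locally connected and metrizable, and suppose that CD fails on $(X,S)$. Assume that $S$ is injective or has only countably many periodic points. Then for every $N\ge1$ there are an open invariant set $O$, a point $x\in O$ and a continuous $g\colon O\to[0,1]$ such that:*

1. *$g$ vanishes on the orbit of $x$;*
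2. *if $g(y)>0$, then $g(S^k(y))=0$ for $1\le k\le N$;*
3. *every neighbourhood of $x$ contains some $y\in O$ with $g(S^n(y))=1$ for some $n\ge N$.*

*Proof.* Take a valuation and a point $x_0\in O_0:=⟦\Box(p\vee q)⟧$ satisfying neither $\Box p$ nor $\Diamond q$. By Urysohn's lemma, there is a continuous $f\colon O_0\to[0,1]$ which is $0$ outside $⟦q⟧$ and $1$ outside $⟦p⟧$. Put $f^*(y)=\sup_nf(S^n(y))$.

The set $\{f^*<1\}$ is invariant, contains $x_0$ and lies in $⟦p⟧$. Since $x_0\notin⟦\Box p⟧$, it is not open. So some $x$ with $f^*(x)<1$ is a limit of points where $f^*=1$.

We next choose $c\in(f^*(x),1)$ and an invariant neighbourhood $O\subseteq O_0$ of $x$, such that no point of $O$ with $f=c$ has period at most $N$. If there are only countably many periodic points, take $O=O_0$ and choose $c$ different from the values of $f$ at these points. If $S$ is injective, take any $c$ and remove from $O_0$ the relatively closed set
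$$\{y\in O_0:S^{N!}(y)=y\text{ and }f^*(y)\ge c\}.$$
By injectivity, what remains is invariant.

Every connected neighbourhood of $x$ in $O$ contains a point where $fS^n>c$ for some $n$, whereas $fS^n(x)<c$. So it contains a point where $fS^n=c$. We thus obtain $y_i\to x$ and points $z_i$ on the orbit of $y_i$ with $f(z_i)=c$. Passing to a subsequence, we may assume that for each $k\le N$ the sequence $(S^k(z_i))_i$ either converges in $O$ or has no accumulation point in $O$.

We claim that some set $C\subseteq\{f=c\}$, closed in $O$ and containing $z_i$ for infinitely many $i$, is disjoint from the closure of $C'=\bigcup_{1\le k\le N}S^k[C]$.

If $z_i\to z\in O$, then $S^k(z)\ne z$ for $1\le k\le N$. Let $C$ consist of $z$ and those $z_i$ that are sufficiently close to it.

Otherwise we may assume that the $z_i$ are distinct. Discard the finitely many that are limits of one of the sequences $(S^k(z_i))_i$. Join two of the remaining points if one is the image of the other under some $S^k$ with $1\le k\le N$. Any $m$ points span at most $Nm$ edges, so Ramsey's theorem gives an infinite set with no edges. This set serves as $C$, and the claim is proved.

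Separate $C$ and $C'$ by disjoint open sets $A\supseteq C$ and $A'\supseteq C'$ in $O$. Let $g$ be a continuous function which is $1$ on $C$ and vanishes outside
$$A\cap\{f>f^*(x)\}\cap\bigcap_{1\le k\le N}S^{-k}[A'].$$
Items 1 and 2 are immediate. Item 3 is witnessed by the $y_i$; the bound $n\ge N$ holds for $y_i$ close to $x$, by item 1 and continuity. ∎

**Theorem 5.7.** *Let $\Omega\subseteq\sf lc$. Suppose that CD fails on some metrizable member of $\Omega$ whose map is injective or has only countably many periodic points. Then neither $\mathsf{ITL}^\Omega_\Box$ nor $\mathsf{ITL}^\Omega_\boxtimes$ is c.e.*

*Proof.* Use the graph of Lemma 5.1. In view of Proposition 5.4, it suffices to falsify both versions of $\varphi_u$ on the given member of $\Omega$ whenever $u$ is null.

Take a deformation as in Lemma 5.5, with words of length $N$, and take $O,x,g$ from Lemma 5.6. For $y\in O$ and $d<N$, let $A_d(y)$ be the set of letters present at position $N-1-d$ for the parameter $g(S^d(y))$.

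For $a\ne\sqcup$, let $⟦p_a⟧$ consist of the $y\in O$ with $a\in A_d(y)$ for some $d$. Let $⟦p_\sqcup⟧$ consist of the $y\in O$ with ${\sqcup}\in A_d(y)$ for all $d$. These sets are open. Put $⟦r⟧=⟦\Diamond\bigvee_{a\ne\sqcup}p_a⟧$.

Along the orbit of $y\in O$, the times $m$ with $g(S^m(y))>0$ are more than $N$ apart. In the window of length $N$ ending at such a time, the available letters are exactly those present for the parameter $g(S^m(y))$. Outside these windows only the blank is available. Hence $\gamma$ holds throughout $O$, and $x\in⟦\Box\gamma⟧$.

By item 1 of Lemma 5.6, $x\notin⟦r⟧$. By item 3, every neighbourhood of $x$ contains a point whose readings all display ${\sqcup}u\sharp$ at the same place. So $x\notin⟦\boxtimes\beta_u⟧$. By Lemma 2.2, both versions of $\varphi_u$ fail at $x$. ∎

**Corollary 5.8.** *For either henceforth, and with or without $\Diamond$, none of the following classes has a c.e. logic:*

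1. *the continuous, smooth, analytic, polynomial or linear maps of $\mathbb R^n$, or the homeomorphisms among them, for any $n\ge1$;*
2. *the continuous maps of $[0,1]$ that preserve Lebesgue measure.*

*Proof.* Each class in the first item contains $x\mapsto2x$. The second class contains the tent map $x\mapsto1-|2x-1|$, which has countably many periodic points. In both cases CD fails at $0$, with $⟦p⟧=\{x:|x|<\frac12\}$ and $⟦q⟧=\{x:x\ne0\}$. ∎

**Remark 5.9.** The Gödel–Tarski translation embeds $\mathsf{ITL}^\Omega_\boxtimes$ in the classical $\sf DTL$ of $\Omega$, so Theorem 5.7 applies to that logic too. The second class in Corollary 5.8 is the one for which Kremer and Mints (2005) discuss Poincaré recurrence.

**Remark 5.10.** If $u$ is not null, $\varphi_u$ still fails on the shift over the infinite legal words, with the product topology, at the entirely blank word. So the $\Diamond$-free logic of $\mathbb R^2$ differs from that of all systems, a point left open by BDFK.

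## 6 Complexity

In this section we prove the bounds in Table 1. Hardness refers to many-one reductions, and we use the standard normal forms for analytical sets (Rogers 1967). We begin with the upper bounds.

**Lemma 6.1.** *The logics $\mathsf{ITL}^{\mathbb R^n}_{\Diamond\boxtimes}$ and $\mathsf{ITL}^{\sf o\cap lc}$ are $\Pi^1_1$, and $\mathsf{ITL}^{\mathbb R^n}$ is $\Pi^1_2$.*

*Proof.* Code open sets as unions of rational balls, and continuous maps by their values at rational points. Being a code is arithmetical. Codes for finite intersections, countable unions and preimages are arithmetical in the data. Inclusion between open sets is also arithmetical, by the compactness of closed balls. Hence so is being a prevaluation.

For $\to$ and $\boxtimes$, subsets of admissible sets are admissible, so maximality need only be tested on rational balls. For $\Box$, it requires one universal quantifier over codes. Thus falsifiability is $\Sigma^1_1$ without $\Box$, and $\Sigma^1_2$ in general. For $\sf o\cap lc$, use Theorem 4.5 and replace $\Box$ by $\boxtimes$. ∎

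### 6.1 Programs

From now on our graph is the cycle $\mathbb Z/5\mathbb Z$, with base vertex $0$. A loop lifts uniquely to a walk in $\mathbb Z$ that starts at $0$ and has steps in $\{-1,0,1\}$. Homotopy preserves the endpoint of the lift, since a displacement in $[-2,2]$ is determined by its residue.

Conversely, suppose that the lift ends at $0$. By repeatedly moving an entry of largest absolute value one step towards $0$, we reach a constant loop. So a loop is null exactly when its lift is closed. Having made a null loop $u$ constant, we may erase its letters from the left and then erase the wall. Thus ${\sqcup}u\sharp{\sqcup}$ has a deformation to the blank word *of the same length*.

A *staged program* is a non-deterministic algorithm that works in stages $0,1,2,\dots$ and keeps its memory between them. At the beginning of each stage it receives a bit and is told whether the stage is an *event*. Stage $0$ is always an event. During a stage the program may *signal*. An *execution* is a computation in which every stage terminates.

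A *scheme* is a finite directed graph $(Q,\leadsto)$ with labellings $\ell_1,\dots,\ell_d\colon Q\to\Gamma$ and sets $I,E,F,R_0,R_1\subseteq Q$. We require that $R_0\cap R_1=\varnothing$ and $I\subseteq E\subseteq R_0\cup R_1$. The *tracks* of a path are its images under the $\ell_j$. A *run* is an infinite path which visits $R_0\cup R_1$ infinitely often and whose tracks are legal and faultless. It is *initial* if it starts in $I$.

Cut an initial run into *pieces*, starting a new one at each visit to $R_0\cup R_1$. The run *records* an execution if the following hold for every $k$:

- the $k$-th piece starts in $R_i$, where $i$ is the $k$-th bit;
- it starts in $E$ if and only if stage $k$ is an event;
- it visits $F$ if and only if the program signals in stage $k$.

**Lemma 6.2.** *From a staged program one can compute a scheme with the following properties.*

1. *The states in $I$ are blank on all tracks.*
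2. *Every initial run records an execution, and each of its pieces has a blank on every track.*
3. *Every execution is recorded by an initial run whose $k$-th piece depends only on stages $0,\dots,k$, and ends in a state that may be repeated at will.*

*Proof.* Implement the program by a non-deterministic counter machine (Minsky 1967). Its counters start at zero, and its instructions increment a counter, decrement a positive counter, or assert that a counter is zero. Designated control states mark the beginning of a stage, its bit, its status as an event, and signals.

Now let the counters range over $\mathbb Z$, and add an auxiliary counter $c'$. After the beginning of each stage and after each original instruction, insert the following routine for each original counter $c$:

> Any number of times, decrement $c$ and increment $c'$. Assert $c=0$. Any number of times, decrement $c'$ and increment $c$. Assert $c'=0$.

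This can be completed with true assertions exactly when $c\ge0$, and it then restores both values. So decrements no longer need a guard. Add an idle loop at the end of each stage.

To obtain the scheme, store the counters modulo $5$ in the control state, and let track $j$ display the residue of counter $j$. An assertion about counter $j$ is available only when its residue is $0$. It takes three steps, during which track $j$ displays $\sharp,\sqcup,0$ and the other tracks repeat their letters. The states beginning stage $0$ form $I$. They display blanks, and are followed by states displaying zeros.

Along a path from $I$, the loops on track $j$ list the residues of counter $j$ between successive assertions. They are all null exactly when all these assertions are true. A run begins infinitely many stages, so it does not stay in an inserted loop forever. The three properties follow. ∎

### 6.2 The formula and its countermodels

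Fix a scheme. For each track $j$, take variables $p^j_a$ and the corresponding copy $\tau^j$ of $\tau$. Take also variables $o_0,o_1$, and $b_q$ for $q\in Q$. Write $b_P=\bigwedge_{q\in P}b_q$ and $\nu=\bigvee_j\bigvee_{a\ne\sqcup}p^j_a$.

We think of a point as being in state $q$ when $b_q$ *fails* there. Accordingly, in any model we define the closed sets $Z_q=X\setminus⟦b_q⟧$ and $Z=\bigcup_qZ_q$.

Let $\alpha$ be the conjunction of the following formulas:

- **(A1)** $\tau^1,\dots,\tau^d$;
- **(A2)** $b_q\vee b_{q'}$ for $q\ne q'$, and $\big(\bigwedge_{q':\,q\leadsto q'}\bigcirc b_{q'}\big)\to b_q$ for all $q$;
- **(A3)** $p^j_a\to b_q$ whenever $a\ne\ell_j(q)$;
- **(A4)** $o_i\vee\neg o_i$, $\ o_i\to b_{Q\setminus R_i}$ and $\neg o_i\to b_{R_i}$ for $i=0,1$, and $\Diamond(o_0\vee o_1)$;
- **(A5)** $\bigcirc\Diamond b_{Q\setminus E}\to b_E$;
- **(A6)** $b_Q\to\bigcirc b_{Q\setminus I}$.

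The *formula of the scheme* is
$$\chi:=b_Q\wedge\Box\alpha\to\Box b_F\vee\Diamond\nu.$$

**Lemma 6.3.** *In a locally connected model, let $G$ be the set of points whose orbit lies in $⟦\alpha⟧$ and which are correct on every track.*

1. *The set $G$ is invariant, and $G\cap⟦\boxtimes\alpha⟧$ is open and contains $⟦\boxtimes\alpha⟧\setminus⟦\Diamond\nu⟧$.*
2. *For $z\in G\cap Z$ there is a unique sequence $\operatorname{run}(z)=q_0q_1\dots$ with $S^n(z)\in Z_{q_n}$. It is a run and visits $E$ at most once. We have $q_n\in R_i$ if and only if $S^n(z)\in⟦o_i⟧$. Each $q_n$ is a locally constant function on $G\cap Z$.*
3. *If $y\in G\setminus Z$ and $S(y)\in Z$, then $\operatorname{run}(S(y))$ is initial.*

*Proof.* The first item follows from Lemma 5.3, since a point outside $⟦\Diamond\nu⟧$ has only blank readings.

For the second, (A2) shows that the sequence exists, is unique and is a path. By (A3), its tracks are the only readings of $z$, so they are legal and faultless. The claim about $R_i$, and the infinitely many visits to $R_0\cup R_1$, follow from (A4). If $q_n\in E$, then by (A5) the formula $b_{Q\setminus E}$ fails at all later times, so no later state is in $E$. Local constancy holds because the finitely many closed sets $S^{-n}[Z_q]$ partition $G\cap Z$.

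The third item is (A6). ∎

We now construct models of $\alpha$ for a scheme given by Lemma 6.2. Let $\mathcal F$ be either the family of all finite subsets of $\mathbb N$, or the family of those with at most one element. Let $\mathbf s\in2^{\mathbb N}$.

Suppose that each non-empty $\sigma\in\mathcal F$, with least element $j$, is assigned an execution as follows. Its $k$-th bit is $\mathbf s(j+k)$, its stage $k$ is an event exactly when $j+k\in\sigma$, and its stages $0,\dots,k$ depend only on $\sigma\cap[0,j+k]$.

*Histories.* Choose times $0=t_{-1}<t_0<t_1<\cdots$. Record the execution for $\sigma$ by a run $h_\sigma$ which starts at time $t_j$ and whose $k$-th piece occupies $[t_{j+k},t_{j+k+1})$. We do this so that $h_\sigma$ before time $t_k$ depends only on $\sigma\cap[0,k)$. This is possible by Lemma 6.2, since each interval has to accommodate only finitely many pieces. Before time $t_j$ we leave $h_\sigma$ undefined and give it blank tracks. The same convention applies to $h_\varnothing$ at all times.

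*The tree.* Let $\mathbb T$ be the metric tree with vertex set $\mathcal F$ in which $\sigma$ is joined to each *child* $\sigma\cup\{k\}\in\mathcal F$, with $k$ above all elements of $\sigma$, by an edge of length $2^{-k}$.

For every $y\in\mathbb T$ we specify which letters are present at each position of each track. At a vertex $\sigma$ they are just the letters of $h_\sigma$.

Consider the edge from $\sigma$ to $\sigma\cup\{k\}$, and fix a track. The words at the two ends agree before $t_k$, and they share a blank at some position $m\in[t_{k-1},t_k)$. Beyond $m$, each word consists of blocks $u\sharp$, with $u$ null or empty, separated by blanks. Along the first half of the edge, deform all these blocks of the first word to blanks, simultaneously and in place. Along the second half, do the reverse for the second word.

The separating blanks never change, so every choice of present letters is legal. Positions up to $t_{k-1}$ do not change along this edge. Hence the letters present at a given position depend only on the projection of $y$ to a finite subtree. It follows that the presence of a letter at a position is an open condition on $y$.

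*The model.* Let $\mathbb T_n$ be the subtree formed by the edges whose parent $\sigma$ satisfies $t_k<n$ for all $k\in\sigma$. Let $X$ be the topological sum of the spaces $\mathbb T_n\times\{n\}$, and let $S(y,n)=(y,n+1)$. This system is locally connected. Define a valuation as follows:

- $p^j_a$ holds at $(y,n)$ if $a$ is present for $y$ at position $n$ of track $j$;
- $o_i$ holds at $(y,n)$ if $n=t_k$ and $\mathbf s(k)=i$ for some $k\geq 0$;
- $b_q$ fails exactly at the points $(\sigma,n)\in X$ with $h_\sigma(n)=q$.

**Lemma 6.4.** *This defines a model on which $\alpha$ is valid. The point $x=(\varnothing,0)$ satisfies $b_Q$ and does not satisfy $\Diamond\nu$.*

*Proof.* The sets $⟦p^j_a⟧$ are open, and the sets $⟦o_i⟧$ are clopen. Only finitely many vertices have children in $\mathbb T_n$. So a convergent sequence of distinct vertices of $\mathbb T_n$ has a subsequence of the form $\sigma\cup\{k\}\to\sigma$. Since $h_{\sigma\cup\{k\}}$ and $h_\sigma$ agree at time $n$ once $t_k>n$, each $Z_q$ is closed.

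The formulas (A1)–(A4) and (A6) are valid by construction. For (A5), note that if $\sigma\in\mathbb T_n$, then all events of $h_\sigma$ except possibly the last occur before time $n$. So an event at time $n$ is the last one. The claims about $x$ hold because $h_\varnothing$ is undefined and blank at all times. ∎

### 6.3 Lower bounds

**Theorem 6.5.** *Let $\Omega\subseteq\sf lc$ contain the translation of Theorem 4.5 for some $n$. Then $\mathsf{ITL}^\Omega_{\Diamond\Box}$ and $\mathsf{ITL}^\Omega_{\Diamond\boxtimes}$ are $\Pi^1_1$-hard. In particular, $\mathsf{ITL}^{\mathbb R^n}_{\Diamond\boxtimes}$ is $\Pi^1_1$-complete for every $n\ge1$, and so is the logic of homeomorphisms of $\mathbb R^n$ with $\Diamond$ and either henceforth.*

*Proof.* Well-foundedness of primitive recursive trees on $\mathbb N$ is $\Pi^1_1$-complete. Given such a tree, consider the following program. In each stage it guesses a number and appends it to a list. It diverges unless the list belongs to the tree, and otherwise it signals and ends the stage. This program has an execution exactly when the tree has an infinite branch. Let $\chi$ be the formula of its scheme.

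Suppose that the tree is well-founded. Then there is no initial run, so $G\setminus Z$ is invariant by Lemma 6.3. Hence the open set $(G\setminus Z)\cap⟦\boxtimes\alpha⟧$ is admissible for $\boxtimes b_F$, and its intersection with $⟦\Box\alpha⟧$ is admissible for $\Box b_F$. The first of these sets contains every point that satisfies $b_Q\wedge\boxtimes\alpha$ but not $\Diamond\nu$. So both versions of $\chi$ are valid on $\sf lc$.

Suppose instead that the tree has an infinite branch. Apply Lemma 6.4 to the sets with at most one element, with all bits $0$ and with executions that follow this branch. Here $\mathbb T_n=\mathbb T$ for all $n$, so the system is open. The points $(\{k\},0)$ converge to $x$, and their orbits leave $⟦b_F⟧$. So both versions of $\chi$ fail at $x$. By Theorem 4.5 they are falsifiable on the translation.

The upper bounds follow from Lemma 6.1 and Theorem 4.5. ∎

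Strong henceforth can do more. An open invariant set is closed both under small perturbations and under the passage of time. Axiom (A5) allows each perturbation to introduce only one new event, and this lets us test well-foundedness inside a model.

**Theorem 6.6.** *For every $n\ge2$, the logic $\mathsf{ITL}^{\mathbb R^n}_{\Diamond\Box}$ is $\Pi^1_2$-complete.*

*Proof.* By Lemma 6.1 and Theorem 4.4, it suffices to prove hardness for $\sf lc$.

Take a decidable predicate $P$ such that the set of numbers $e$ having a *witness* is $\Sigma^1_2$-complete. Here a witness is a sequence $\mathbf a\in2^{\mathbb N}$ with
$$\forall\mathbf b\in\mathbb N^{\mathbb N}\ \exists m\ P(e,\mathbf a{\restriction}m,\mathbf b{\restriction}m).$$

We may assume that if $e$ has a witness, then some $\mathbf s\in2^{\mathbb N}$ has infinitely many $j$ for which the tail $k\mapsto\mathbf s(j+k)$ is a witness. Indeed, modify $P$ so that $\mathbf a$ is a new witness exactly when $k\mapsto\mathbf a(2\cdot4^k)$ is an old one. Given an old witness, place its $k$-th bit at all the positions $4^i+2\cdot4^k$ of $\mathbf s$. Such a position determines $k$, and every tail starting at some $4^i$ is a new witness.

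Consider the following staged program for $e$. It remembers the bits $\mathbf a(0),\mathbf a(1),\dots$ received so far, and the numbers $k_0<\dots<k_{m-1}$ of the event stages so far, other than stage $0$. It signals in the current stage if and only if every $\mathbf b\in\mathbb N^m$ with $\mathbf b(i)\le k_i$ for all $i<m$ satisfies $P(e,\mathbf a{\restriction}m',\mathbf b{\restriction}m')$ for some $m'\le m$. Let $\chi$ be the formula of its scheme. We show that $\chi$ is valid on $\sf lc$ exactly when $e$ has no witness.

*Suppose that $e$ has a witness.* Apply Lemma 6.4 to the family of all finite sets, with $\mathbf s$ as above. Assume for a contradiction that $x$ belongs to $V=⟦\Box b_F⟧$.

Since $V$ is open, it contains $(\{j\},0)$ for some $j$ such that the tail $\mathbf a$ of $\mathbf s$ starting at $j$ is a witness. Whenever $(\sigma,l)\in V$, invariance gives $(\sigma,l')\in V$ for all $l'\ge l$. For large $l'$, the children of $\sigma$ belong to $\mathbb T_{l'}$ and converge to $\sigma$. So $(\sigma',l')\in V$ for some child $\sigma'$.

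Repeating this, we find $0<k_0<k_1<\cdots$ such that, for each $m$, the set $\sigma_m=\{j,j+k_0,\dots,j+k_{m-1}\}$ satisfies $(\sigma_m,l)\in V$ for all large $l$.

The sequences $\mathbf b$ with $\mathbf b(i)\le k_i$ for all $i$ form a compact set. Since $\mathbf a$ is a witness, there is a single $m$ such that each of them satisfies $P(e,\mathbf a{\restriction}m',\mathbf b{\restriction}m')$ for some $m'\le m$. The execution for $\sigma_m$ then signals in all sufficiently late stages. This contradicts $V\subseteq⟦b_F⟧$, so $\chi$ fails at $x$.

*Suppose that $e$ has no witness.* For each $\mathbf a$, fix $\mathbf b_{\mathbf a}$ such that $P(e,\mathbf a{\restriction}m,\mathbf b_{\mathbf a}{\restriction}m)$ fails for all $m$. Call an initial run with bit sequence $\mathbf a$ *safe* if it has finitely many events, and its event stages $k_0<\dots<k_{m-1}$ after stage $0$ satisfy $k_i\ge\mathbf b_{\mathbf a}(i)$. A safe run never visits $F$.

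Take any locally connected model. By Lemma 6.3, the set $O=G\cap⟦\Box\alpha⟧$ is open and invariant. Call $z\in O\cap Z$ *safe* if $\operatorname{run}(z)$ is a suffix of a safe run, and let
$$V=(O\setminus Z)\cup\{z\in O\cap Z:z\text{ is safe}\}.$$
Then $V\subseteq⟦b_F⟧$, and $V$ contains every point that satisfies $b_Q\wedge\Box\alpha$ but not $\Diamond\nu$. It remains to prove that $V$ is invariant and open.

The image of a safe point is safe. If $y\in O\setminus Z$ and $S(y)\in Z$, then by Lemma 6.3 the run of $S(y)$ is initial and has no further event, so it is safe. Thus $V$ is invariant.

For openness, it is enough to find a neighbourhood of each safe point $z$ inside $V$. Let $w\operatorname{run}(z)$ be a safe run, with bit sequence $\mathbf a$ and with $m$ events after stage $0$. Choose an initial segment of $\operatorname{run}(z)$ which contains

- a blank on every track,
- the visit of $\operatorname{run}(z)$ to $E$, if there is one, and
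- more than $\mathbf b_{\mathbf a}(m)$ visits to $R_0\cup R_1$.

Let $C\subseteq O$ be a connected neighbourhood of $z$ such that $\operatorname{run}(z')$ begins with this segment for all $z'\in C\cap Z$. We claim that $w\operatorname{run}(z')$ is a safe run for each such $z'$.

First, it is a run. Because of the blanks in the chosen segment, any factor ${\sqcup}u\sharp$ of one of its tracks lies either in the part shared with $w\operatorname{run}(z)$ or in $\operatorname{run}(z')$. In both cases $u$ is null.

Second, its bit sequence is $\mathbf a$. By (A4), each set $S^{-l}⟦o_i⟧\cap C$ is clopen in $C$, so it is empty or all of $C$. Thus $\operatorname{run}(z)$ and $\operatorname{run}(z')$ visit each $R_i$ at the same times.

Third, $\operatorname{run}(z')$ visits $E$ at most once. So either the events are unchanged, or there is exactly one new event. A new event comes after all the old ones, in a stage whose number exceeds $\mathbf b_{\mathbf a}(m)$.

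This proves the claim, and so $C\subseteq V$. Hence $V\subseteq⟦\Box b_F⟧$, and $\chi$ is valid. ∎

## 7 Concluding remarks and open questions

We have seen that, from dimension two onwards, local connectedness is the only feature of Euclidean space that intuitionistic temporal logic detects. For homeomorphisms this already holds in dimension one. Once 'henceforth' is available, that one feature rules out a recursive axiomatization.

For strong henceforth on the plane, even infinitary calculi of the usual kind are excluded. A calculus with countably many arithmetically specified rule instances has a $\Pi^1_1$ set of theorems, even if its rules have infinitely many premises. Theorem 6.6 also shows that validity for strong henceforth on the plane cannot be computably reduced to validity for weak henceforth.

One entry of Table 1 is not exact. The models in Theorem 6.6 keep growing new branches at interior points, and our transfer theorem needs two dimensions to accommodate them.

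**Question 1.** Is $\mathsf{ITL}^{\mathbb R}_{\Diamond\Box}$ $\Pi^1_2$-complete?

The assumption on the map in Theorem 5.7 is used only to keep the function $g$ away from short periodic orbits.

**Question 2.** Is there a class of Euclidean systems on which CD fails and whose logic is c.e.?

Finally, our lower bounds use both henceforth and disjunction. The fragment without henceforth is known to be decidable on the plane, which suggests looking at the other restriction.

**Question 3.** Is the fragment of $\mathsf{ITL}^{\mathbb R^2}_\Box$ without $\vee$ decidable?
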